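\documentclass{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{theorem: main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A short construction of non-diagonalizable cusps]{A short construction of convex projective manifolds with non-diagonalizable cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bobb proved that every generalized cusp parameter of non-diagonalizable type occurs at an end of a convex projective manifold, in every dimension. We give a short, direct proof by bending one explicit congruence manifold. It uses no subgroup separability and no openness theorem for convex structures. It works for all bending parameters and identifies every end of the bent manifold.
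\end{abstract}

\maketitle

\section{Introduction}

The Klein model presents hyperbolic space as an ellipsoid in $P(\R^{n+1})$, on which isometries act projectively. More generally, a convex set whose closure lies in an affine chart is called \textit{properly convex}. Its quotient by a free, properly discontinuous projective action is a \textit{convex projective manifold}. The ends of such a manifold can carry more geometries than those of a hyperbolic manifold.

Cooper, Long, and Tillmann singled out the ends called generalized cusps \cite{CLT}, and Ballas, Cooper, and Leitner classified them \cite{BCL}. In dimension $n$ the models are indexed by
$$\mathscr{W}^n=\{\psi\in\R^n \mid \psi_1\geq\dots\geq\psi_n\geq0\}.$$
The \textit{type} of $\psi$ is its number of non-zero entries. Type $0$ is the hyperbolic cusp, and type $n$ is the diagonalizable cusp.

Which of these occur in a manifold all of whose ends are cusps? Ballas and Marquis realized type $1$ by bending along a totally geodesic hypersurface \cite{BM}. By bending along several orthogonal hypersurfaces, Bobb realized every parameter of type less than $n$ \cite[Theorem 8.2]{Bobb}. (These parameters form the set written $\partial\mathscr{W}^n$ there.) We give a new proof of that theorem.

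\begin{maintheorem}
Let $n\geq2$, and let $\psi\in\mathscr{W}^n$ have type less than $n$. Then some connected convex projective $n$-manifold without boundary is the union of a compact manifold with boundary and finitely many generalized cusps, at least one of them with parameter $\psi$.
\end{maintheorem}

The proof in \cite{Bobb} finds the hypersurfaces in a tower of covers supplied by separability theorems, and bends by iterating amalgam and HNN constructions. It obtains convexity from the openness theorem of \cite{CLT}, and recognizes the cusp through the classification in \cite{BCL}. We use none of these. Our hypersurfaces are dual to the integral unit vectors congruent to a coordinate vector modulo $4$. Bending is defined by one formula for the charts, convexity follows from integrating a second derivative, and each end is mapped explicitly onto its model. The outside inputs are the existence of developing maps and two classical facts about integer matrix groups, stated in Section \ref{section: arithmetic}.

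The strategy of orthogonal bending is Bobb's, as is formula \eqref{eq: parameter} for the cusp parameter. Bending itself is due to Thurston and to Johnson and Millson \cite{JM}. Millson used congruence subgroups to embed hypersurfaces \cite{Millson}, and Charney and Davis used them to obtain orthogonal families in closed manifolds \cite[Section 6]{CD}. Our convexity argument adapts the Hessian metric method of Koszul \cite{Koszul} and of Shima and Yagi \cite{SY}, which also underlies \cite{CLT}. The observation that makes it short is that the hyperbolic potential is still $C^1$ after bending, so it needs no smoothing or perturbation. For disjoint hypersurfaces, convexity of bending is known from work of Kapovich \cite{Kapovich} and Marquis \cite{Marquis}.

The argument also settles two points raised in \cite[Section 9]{Bobb}. Orthogonal bending is properly convex for all parameters (Theorem \ref{theorem: convex}), and one manifold can have arbitrarily many cusps of every type less than $n$ (Corollary \ref{corollary: many}).

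\section{Background}

\subsection{The paraboloid model and its cone}

Let $V=\R^{n+1}$ have basis $e_0,\dots,e_n$, and write vectors as $w=(y,x,z)$ with $x=(x_1,\dots,x_{n-1})$. Put
$$q(w)=\langle w,w\rangle=|x|^2-2yz,\qquad C=\{q<0,\ z>0\}.$$
Let $G$ be the group of linear maps preserving $q$ and $C$. We identify the affine chart $z=1$ with $\R^n$. There $\Hn=P(C)$ is the set where
$$h_0(y,x)=y-\tfrac12|x|^2$$
is positive, and the sets $\{h_0>R\}$, $R>0$, are the horoballs centered at $[e_0]$. The elements of $G$ that fix $e_0$ and act trivially on $e_0^\perp/\R e_0$ are the parabolic translations
$$T_u(y,x)=(y+u\cdot x+\tfrac12|u|^2,\ x+u),\qquad u\in\R^{n-1}.$$
As linear maps they satisfy $T_ue_i=e_i+u_ie_0$ for $1\leq i\leq n-1$.

Let $f=-\frac12\log(-q)$ on $C$. For $a\in C$ and $w=ra+w'$ with $w'\perp a$, we have $df_a(w)=-r$, and the Hessian of $f$ is
\begin{equation}\label{eq: metric}
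\|w\|_a^2:=d^2f_a(w,w)=\frac{2\langle a,w\rangle^2}{q(a)^2}-\frac{q(w)}{q(a)}=df_a(w)^2+\frac{q(w')}{|q(a)|}.
\end{equation}
This is the product metric on $C\cong\R\times\Hn$, where the first coordinate is $f$. In particular it is complete.

\subsection{Cusp neighborhoods and groups}

We recall the models of type less than $n$ from \cite{BCL}. We drop the entry $\psi_n=0$ and allow the other entries in any order, which only permutes coordinates. So let $\psi\in\R_{\geq0}^{n-1}$ and $I=\{i\mid\psi_i>0\}$. On the set $U_\psi=\{(y,x)\mid x_i>0\text{ for }i\in I\}$ define
$$h_\psi(y,x)=y+\sum_{i\in I}\psi_i\log x_i-\frac12\sum_{i\notin I}x_i^2.$$
The model domain is $\Omega(\psi)=\{h_\psi\geq0\}$.

The group $H(\psi)\cong\R^{n-1}$ consists of the maps of $U_\psi$ that multiply each $x_i$, $i\in I$, by a positive constant, add a constant to each remaining $x_i$, and preserve $h_\psi$. Solving for $y$ shows that these maps are affine.

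A \textit{generalized cusp} is a convex projective manifold with virtually abelian fundamental group and compact, strictly convex boundary, which is diffeomorphic to the product of its boundary with $[0,\infty)$. The quotient of $\Omega(\psi)$ by a lattice in $H(\psi)$ is a generalized cusp with torus boundary. By definition it has \textit{parameter} $\psi$ and \textit{type} $|I|$. All of our cusps will have this form.

\section{Bending along orthogonal walls}

\subsection{Bending charts}

The \textit{wall} of a vector $v$ with $q(v)=1$ is $v^\perp\cap C$, or its image in $\Hn$.

\begin{definition}
A \textit{right-angled system} is a set $\cS\subset\{q=1\}$, with a weight $\lambda_v>0$ for each $v\in\cS$, such that
\begin{enumerate}
\item each compact subset of $C$ meets the walls of only finitely many $v\in\cS$, and
\item for each $a\in C$, the set $\cS_a=\cS\cap a^\perp$ is orthonormal.
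\end{enumerate}
\end{definition}

Fix such a system, and a group $\Gamma<G$ preserving $\cS$ and its weights. Write $r_+=\max(r,0)$. For $a\in C$ define
$$\Phi_a(w)=w+\sum_{v\in\cS_a}(\lambda_v-1)\langle w,v\rangle_+\,v.$$
This map multiplies each coordinate $\langle w,v\rangle$, $v\in\cS_a$, by $\lambda_v$ where that coordinate is positive, and keeps the component of $w$ orthogonal to $\cS_a$. So it is a piecewise linear homeomorphism of $V$ that fixes $\R a$ pointwise.

\begin{lemma}\label{lemma: developing}
There are a map $D:C\to V\setminus\{0\}$ and a homomorphism $\rho:\Gamma\to\GL(V)$ with the following properties. Near each $a\in C$ we have $D=g\circ\Phi_a$ for some $g\in\GL(V)$. Moreover $D\circ\gamma=\rho(\gamma)\circ D$ for $\gamma\in\Gamma$, and $D(ra)=rD(a)$ for $r>0$.
\end{lemma}

\begin{proof}
Restrict $\Phi_a$ to an open neighborhood of $a$ in $C$ that meets only the walls through $a$. If $b$ lies in this neighborhood, then $\cS_b\subset\cS_a$, and for $v\in\cS_a\setminus\cS_b$ the sign of $\langle\cdot,v\rangle$ is constant near $b$. So near $b$, the map $\Phi_a$ is $\Phi_b$ followed by an element of $\GL(V)$.

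These charts therefore define a $(\GL(V),V\setminus\{0\})$-structure on $C$. It is $\Gamma$-invariant because $\Phi_{\gamma a}\circ\gamma=\gamma\circ\Phi_a$. Since $C$ is simply connected, the structure has a developing map $D$, equivariant under a homomorphism $\rho$ \cite[Section 3.4]{Thurston}. Finally, $D(ra)/r$ is locally constant in $r$, hence constant.
\end{proof}

The projectivization of $D$ defines a $\Gamma$-invariant projective structure on $\Hn$, which we call the \textit{bent structure}.

\subsection{Convexity of the bent domain}

\begin{theorem}\label{theorem: convex}
For any right-angled system, $D$ induces a $\rho$-equivariant homeomorphism from $\Hn$ onto a properly convex open set $\Omega\subset P(V)$.
\end{theorem}

\begin{proof}
The function
$$q(\Phi_a^{-1}(w))=q(w)+\sum_{v\in\cS_a}(\lambda_v^{-2}-1)\big(\langle w,v\rangle_+\big)^2$$
is $C^1$. So if $D^{-1}$ denotes the local inverse of $D$ at $a$, then $f\circ D^{-1}$ is $C^1$. Let $\alpha(a)\in V^*$ be its differential at $D(a)$. The map $\alpha:C\to V^*$ is continuous.

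Call a continuous path $\sigma$ in $C$ \textit{straight} if $D\circ\sigma$ is affine. A straight path is piecewise affine, because each $\Phi_a^{-1}$ is piecewise linear. The function $\varphi=f\circ\sigma$ is $C^1$, with $\varphi'=\alpha(\sigma)\big((D\circ\sigma)'\big)$. On each affine piece of $\sigma$, \eqref{eq: metric} gives
\begin{equation}\label{eq: second derivative}
\varphi''=\|\sigma'\|^2\geq(\varphi')^2.
\end{equation}
Since $\varphi'$ has no jumps, a straight path $\sigma:[0,1]\to C$ from $a$ to $b$ satisfies
\begin{equation}\label{eq: energy}
\int_0^1\|\sigma'\|^2=\varphi'(1)-\varphi'(0)=\big(\alpha(b)-\alpha(a)\big)\big(D(b)-D(a)\big).
\end{equation}
In particular, $\sigma$ is constant if $D(a)=D(b)$. Otherwise $D\circ\sigma$ is injective. In both cases $D$ is injective on the image of $\sigma$.

Fix $a$, and let $A\subset C$ be the set of endpoints of straight paths starting at $a$. It contains $a$.

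\textit{The set $A$ is open.} Let $\sigma$ be straight from $a$ to $b$. The local homeomorphism $D$ is injective on the compact image of $\sigma$, hence on an open neighborhood $W$ of it. For $b'$ near $b$, the segment $[D(a),D(b')]$ lies in the open set $D(W)$. It pulls back to a straight path from $a$ to $b'$.

\textit{The set $A$ is closed.} Let $\sigma_k:[0,1]\to C$ be straight from $a$ to $b_k$, where $b_k\to b\in C$. The right side of \eqref{eq: energy} is continuous in $b$, so the integrals $\int\|\sigma_k'\|^2$ are bounded by some $K$. By Cauchy--Schwarz, the distance from $\sigma_k(r)$ to $\sigma_k(s)$ in the metric \eqref{eq: metric} is at most $\sqrt{K|r-s|}$. That metric is complete, so by Arzel\`a--Ascoli a subsequence converges uniformly to a path in $C$ from $a$ to $b$. This path is straight, since a limit of affine maps is affine.

Thus $A=C$, and any two points of $C$ are joined by a straight path. It follows that $D$ is injective and that $D(C)$ is an open convex cone.

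Suppose $D(C)$ contains an affine line, and pull it back to a straight path $\sigma:\R\to C$. By \eqref{eq: second derivative}, the $C^1$ function $e^{-\varphi}$ is concave. It is also positive on all of $\R$, so it is constant. Then \eqref{eq: second derivative} gives $\sigma'=0$, a contradiction. An open convex cone with no affine line has no line in its closure, so some linear functional is positive on $\overline{D(C)}\setminus\{0\}$. Hence $\Omega=P(D(C))$ is properly convex. As $D$ is a homeomorphism onto $D(C)$ taking rays to rays, it induces a homeomorphism $\Hn\to\Omega$.
\end{proof}

\section{Analysis of a bent cusp}

In the chart $z=1$ we have $\langle w,e_i+ce_0\rangle=x_i-c$, so the wall of $e_i+ce_0$ is $\{x_i=c\}$. We only need to treat a regular grid of such walls.

Let $I\subset\{1,\dots,n-1\}$, and let $\lambda_i>1$ for $i\in I$. Let $\cS$ be a right-angled system, and let $\Lambda$ be a lattice in the group of translations $T_u$. We assume the following.
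\begin{enumerate}
\item[(a)] The vectors of $\cS$ whose walls meet $\{h_0>1\}$ are exactly the $e_i+4ke_0$ with $i\in I$ and $k\in\Z$, and $e_i+4ke_0$ has weight $\lambda_i$.
\item[(b)] If $T_u\in\Lambda$, then $u_i\in4\Z$ for all $i\in I$.
\end{enumerate}
Define $\psi_i=0$ for $i\notin I$, and, as in \cite[Lemma 6.2]{Bobb},
\begin{equation}\label{eq: parameter}
\psi_i=\frac{8(\lambda_i+1)}{(\lambda_i-1)\log\lambda_i}\qquad\text{for }i\in I.
\end{equation}

\begin{lemma}\label{lemma: cusp}
There is a homeomorphism $E:\R^n\to U_\psi$ such that
\begin{enumerate}
\item on $\{h_0>1\}$, the map $E$ is a chart of the bent structure,
\item $h_\psi\circ E-h_0$ is bounded, and
\item $E\Lambda E^{-1}$ is a lattice in $H(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in I$, let $X_i$ and $L_i$ be the functions on $\R$ that are affine on each interval $[4k,4k+4]$ and satisfy
$$X_i(4k)=\lambda_i^k,\qquad L_i(4k)=8k^2+k\psi_i\log\lambda_i\qquad(k\in\Z).$$
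For $i\notin I$, let $X_i(r)=r$. Then
$$E(y,x)=\Big(y-\sum_{i\in I}L_i(x_i),\ X_1(x_1),\dots,X_{n-1}(x_{n-1})\Big)$$
is a homeomorphism onto $U_\psi$.

(1) Let $a\in\{h_0>1\}$ have $x$-coordinates $c_1,\dots,c_{n-1}$, and put $J=\{j\in I\mid c_j\in4\Z\}$. By (a), $\cS_a=\{e_j+c_je_0\mid j\in J\}$. So $\Phi_a$ preserves the hyperplane $z=1$. Up to an affine change of coordinates, its components there are
\begin{equation}\label{eq: chart}
y-\sum_{j\in J}c_jx_j,\qquad x_i\ \ (i\notin J),\qquad \xi_j=x_j+(\lambda_j-1)(x_j-c_j)_+\ \ (j\in J).
\end{equation}
A piecewise affine function of $x_j$ is affine in $\xi_j$ near $c_j$ if its right slope at $c_j$ is $\lambda_j$ times its left slope. This holds for $X_j$. It also holds for $L_j(x_j)-c_jx_j$, whose left and right slopes are, by \eqref{eq: parameter},
$$\frac{\psi_j\log\lambda_j}{4}-2=\frac{4}{\lambda_j-1}\qquad\text{and}\qquad\frac{\psi_j\log\lambda_j}{4}+2=\frac{4\lambda_j}{\lambda_j-1}.$$
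So near $a$, every component of $E$ is an affine function of the coordinates \eqref{eq: chart}. As $E$ is injective, it is a chart.

(2) For $i\in I$ we have
$$X_i(r+4)=\lambda_iX_i(r),\qquad L_i(r+4)=L_i(r)+4r+8+\psi_i\log\lambda_i.$$
Hence the continuous function $\theta_i(r)=\frac12r^2+\psi_i\log X_i(r)-L_i(r)$ has period $4$, and is bounded. Direct substitution gives
\begin{equation}\label{eq: heights}
h_\psi\circ E=h_0+\sum_{i\in I}\theta_i(x_i).
\end{equation}

(3) Let $T_u\in\Lambda$. By (b) and \eqref{eq: heights}, $ET_uE^{-1}$ preserves $h_\psi$. It multiplies $x_i$ by $\lambda_i^{u_i/4}$ for $i\in I$, and adds $u_i$ to $x_i$ for $i\notin I$. For arbitrary $u$, these three rules define a Lie group isomorphism $\R^{n-1}\to H(\psi)$. So $E\Lambda E^{-1}$ is a lattice in $H(\psi)$.
\end{proof}

\section{Examples from a congruence subgroup}\label{section: arithmetic}

From now on,
$$\Gamma=\{\gamma\in G\cap\GL(n+1,\Z)\mid\gamma\equiv\mathrm{Id}\bmod 4\}.$$
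A \textit{cusp vector} is a primitive $p\in\Z^{n+1}\cap\overline{C}$ with $q(p)=0$. Its stabilizer $\Gamma_p$ is also the stabilizer of $[p]\in\partial\Hn$. We use two classical facts.

\begin{itemize}
\item An integer matrix of finite order that is congruent to the identity modulo $4$ is the identity (Minkowski's lemma \cite{Minkowski}). In particular, $N=\Gamma\backslash\Hn$ is a manifold.
\item The manifold $N$ has finite volume \cite{BHC}. It is the union of a compact set and finitely many disjoint closed cusp neighborhoods, one for each $\Gamma$-orbit of cusp vectors $p$. Each is the quotient by $\Gamma_p$ of a horoball centered at $[p]$, and $\Gamma_p$ acts cocompactly on the boundary of that horoball. See \cite{Borel} and \cite[Section 4.5]{Thurston}.
\end{itemize}

Fix $0\leq t\leq n-1$ and $\lambda_1,\dots,\lambda_t>1$. Let $\cS$ be the union of the disjoint, $\Gamma$-invariant sets
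$$\cS^i=\{v\in\Z^{n+1}\mid q(v)=1,\ v\equiv e_i\bmod 4\},\qquad 1\leq i\leq t,$$
and give the vectors of $\cS^i$ the weight $\lambda_i$. For a cusp vector $p$, put
$$I(p)=\{i\leq t\mid\cS^i\cap p^\perp\neq\emptyset\}.$$

\begin{lemma}\label{lemma: arithmetic}
The set $\cS$ is a right-angled system. For each cusp vector $p$, after a change of coordinates in $G$ taking $p$ to $e_0$, the group $\Lambda=\Gamma_p$ is a lattice of translations, and \textup{(a)} and \textup{(b)} hold with $I=I(p)$.
\end{lemma}

\begin{proof}
Suppose $v\in\cS^i$ and $v'\in\cS^j$ are orthogonal to a non-zero $a\in\overline{C}$. The form is positive semidefinite on $a^\perp$, so $|\langle v,v'\rangle|\leq1$. Also $\langle v,v'\rangle\equiv\delta_{ij}\bmod 4$. Therefore
\begin{equation}\label{eq: delta}
\langle v,v'\rangle=\delta_{ij},\qquad\text{and so }q(v-v')=0\text{ if }i=j.
\end{equation}
If $a\in C$, the form is definite on $a^\perp$, so \eqref{eq: delta} says that $\cS_a$ is orthonormal. Each $v\in\cS_a$ has $\|v\|_a^2=1/|q(a)|$. So as $a$ ranges over a compact subset of $C$, these integer vectors are bounded, and there are finitely many of them. Thus $\cS$ is a right-angled system.

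Now let $p$ be a cusp vector, and choose $v_i\in\cS^i\cap p^\perp$ for each $i\in I(p)$. The null vectors of $p^\perp$ form the line $\R p$, and $\R p\cap4\Z^{n+1}=4\Z p$. So by \eqref{eq: delta}, the $v_i$ are orthonormal and
$$\cS^i\cap p^\perp=v_i+4\Z p.$$
By Witt's theorem, some isometry of $(V,q)$ takes $p$ to $e_0$ and each $v_i$ to $e_i$. It lies in $G$, since $p$ and $e_0$ both lie in $\overline{C}$. We use it to change coordinates.

For (a), it remains to consider $v\in\cS$ not orthogonal to $p$. Write $v=(\beta,\nu,m)$ in the new coordinates. Then $m=-\langle v,p\rangle$ is a non-zero integer, and $|\nu|^2-2\beta m=1$. The wall of $v$ is given by $my=\nu\cdot x-\beta$, and on it
$$h_0=\frac{1}{2m^2}-\frac12\Big|x-\frac{\nu}{m}\Big|^2\leq\frac12.$$
This proves (a).

An element $\gamma\in\Gamma_p$ acts isometrically on the positive definite lattice $(p^\perp\cap\Z^{n+1})/\Z p$, and so acts on it with finite order. The action is trivial modulo $4$, hence trivial by Minkowski's lemma. So $\gamma$ is a translation $T_u$ in the new coordinates. Being discrete and cocompact on horospheres, $\Gamma_p$ is a lattice of translations. Finally, $u_ip=\gamma v_i-v_i\in4\Z^{n+1}$ for $i\in I(p)$, which gives (b).
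\end{proof}

\section{Producing manifolds with prescribed cusps}

For $I\subset\{1,\dots,n-1\}$, let $\psi_I$ be obtained from $\psi$ by replacing the entries outside $I$ with zero.

\begin{theorem}[Main Theorem]\label{theorem: main}
Let $n\geq2$, and let $\psi\in\mathscr{W}^n$ have type less than $n$. Then some connected convex projective $n$-manifold without boundary is the union of a compact manifold with boundary and finitely many generalized cusps, at least one of them with parameter $\psi$.
\end{theorem}

\begin{proof}
Let $t$ be the type of $\psi$. The right side of \eqref{eq: parameter} is continuous in $\lambda_i\in(1,\infty)$, tends to $\infty$ as $\lambda_i\to1$, and tends to $0$ as $\lambda_i\to\infty$. So we may choose $\lambda_1,\dots,\lambda_t>1$ satisfying \eqref{eq: parameter}. Take $\Gamma$ and $\cS$ as in Section \ref{section: arithmetic}. By Lemma \ref{lemma: arithmetic} and Theorem \ref{theorem: convex}, the bent structure identifies $N$ with a connected convex projective manifold $M=\rho(\Gamma)\backslash\Omega$ without boundary.

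Consider the end of $N$ given by a cusp vector $p$, and put $\psi'=\psi_{I(p)}$. In the coordinates of Lemma \ref{lemma: arithmetic}, Lemma \ref{lemma: cusp} provides a map $E:\R^n\to U_{\psi'}$. For a large constant $c$, consider the closed $\Gamma_p$-invariant set
$$B=\{h_{\psi'}\circ E\geq c\}.$$
By part (2) of Lemma \ref{lemma: cusp}, $B$ contains a horoball centered at $[p]$. For the same reason, $B$ lies in $\{h_0>1\}$ and in the interior of the horoball that covers the given cusp neighborhood. So $\Gamma_p\backslash B$ is an embedded closed neighborhood of the end.

The map $E$, followed by the translation $y\mapsto y-c$, takes $B$ onto $\Omega(\psi')$. This translation commutes with $H(\psi')$. By parts (1) and (3), $\Gamma_p\backslash B$ with its bent structure is therefore projectively isomorphic to the quotient of $\Omega(\psi')$ by a lattice in $H(\psi')$. That is, it is a generalized cusp with parameter $\psi_{I(p)}$.

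We obtain finitely many disjoint generalized cusps in $M$, one around each end, and each bounded by a smooth torus. Removing their interiors leaves a compact manifold with boundary. For $p=e_0$ we have $e_i\in\cS^i\cap p^\perp$ for all $1\leq i\leq t$, so this cusp has parameter $\psi$.
\end{proof}

The proof gives the parameter of every end, and this has the following consequence.

\begin{corollary}\label{corollary: many}
Let $k\geq1$. The manifold $M$ has a connected finite cover with at least $k$ cusps of parameter $\psi_I$ for every $I\subset\{1,\dots,t\}$. When $t=n-1$, this cover has at least $k$ cusps of each type $0,\dots,n-1$.
\end{corollary}

\begin{proof}
For $x\in2\Z^{n-1}$, the vector $p_x=(\frac12|x|^2,x,1)$ is a cusp vector. Every $v\in\cS^i$ has $\langle v,p_x\rangle\equiv x_i\bmod4$. If $x_i\in4\Z$, then $e_i+x_ie_0$ lies in $\cS^i\cap p_x^\perp$. So $I(p_x)=\{i\leq t\mid x_i\in4\Z\}$. Each $I$ therefore arises from $k$ vectors $p_x$ that are distinct modulo $4k$. These give distinct cusps in the cover defined by $\{\gamma\in\Gamma\mid\gamma\equiv\mathrm{Id}\bmod4k\}$.
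\end{proof}

\section{Further questions}

Every manifold constructed here has a hyperbolic cusp, corresponding to $I=\emptyset$. It would be interesting to know whether, in every dimension, some other lattice and right-angled system give all ends the same prescribed parameter.

Like \cite{Bobb}, this paper does not treat the diagonalizable type. A horosphere has room for only $n-1$ mutually orthogonal families of walls, so the method stops at type $n-1$. For examples of type $n$ in low dimensions, see \cite{Benoist} and \cite{BDL}.

\end{document}
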